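# Diophantine geometry in low dimensions: the counting hierarchy and the prefix ∃∀∃

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rojas gave PSPACE bounds for two problems: finding the integer roots of a zero-dimensional polynomial system, and deciding $\exists v\,\forall x\,\exists y\;f(v,x,y)=0$ when $f$ defines an irreducible, nonsingular, non-ruled surface. We lower the first bound to the counting hierarchy. The result is unconditional, includes rational roots, and needs only finitely many *real* roots. For dense input in a fixed number of variables we obtain uniform $\mathsf{TC}^0$. We also show that the integer problem is $\Sigma_2^p$-hard.

We then determine what happens to the second problem without its hypotheses. Over the positive integers it is undecidable, even for surfaces $y=P(v,x)$. Over $\mathbb Z$ it is equivalent to deciding whether a plane curve has an integer point.

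## 1. Previous work and new results

Throughout, $\mathbb N=\{1,2,\dots\}$. The counting hierarchy is
$$\mathsf{CH}=\mathsf{PP}\cup\mathsf{PP}^{\mathsf{PP}}\cup\cdots\subseteq\mathsf{PSPACE}.$$
By $\mathsf{TC}^0$ we mean DLOGTIME-uniform threshold circuits of constant depth and polynomial size.

### 1.1 Dimension zero

Let $F=(f_1,\dots,f_m)$ with $f_i\in\mathbb Z[x_1,\dots,x_n]$, and let $Z(K)$ be its zero set in $K^n$. The input may be dense, sparse with binary exponents, or given by division-free arithmetic circuits.

Main Theorem 1 of Rojas [R98] finds $Z(\mathbb Z)$ in $\mathsf{PSPACE}$ when $Z(\mathbb C)$ is finite. Its corollary gives $\mathsf{NC}^3$ for fixed $n$. That theorem also asserts that, under GRH, the existence of a rational root can be decided in $\mathsf{AM}$. Rojas later withdrew this assertion [R01]. He replaced it by a $\mathsf P^{\mathsf{NP}^{\mathsf{NP}}}$ bound that requires both GRH and a transitivity hypothesis on the Galois action.

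In 2026, complex feasibility and counting were placed in $\mathsf{CH}$ by Andrews, Garg and Schost [AGS]. Real feasibility [Me, OA] and Chow forms [AGOS] followed. These results do not decide whether a root is rational. Jeřábek's $\mathsf{TC}^0$ root finder [Je] does not supply that step, because it requires constant degree. To my knowledge, $\mathsf{PSPACE}$ has remained the best general bound for both integer and rational roots.

The output can be exponentially long. We say it is *computed in* $\mathsf{CH}$ if its length, and any bit specified by a binary index, can be found in polynomial time with a fixed $\mathsf{CH}$ oracle. Fractions need not be in lowest terms.

**Theorem 1.** *From any $F$ one can compute in $\mathsf{CH}$ a list of distinct points of $Z(\mathbb Q)$ that includes every rational point isolated in $Z(\mathbb R)$.*

*In particular, if $Z(\mathbb R)$ is finite, then $Z(\mathbb Q)$ and $Z(\mathbb Z)$ can be listed, counted and tested for emptiness in $\mathsf{CH}$. For fixed $n$ and dense input, all of this can be done in $\mathsf{TC}^0$.*

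The extension to real dimension zero was proposed in [R98, §3]. The $\mathsf{TC}^0$ bound is optimal: solving $x_1=a,\ x_2=bx_1$ is integer multiplication, which is $\mathsf{TC}^0$-complete.

The next theorem strengthens the NP-hardness that follows from arithmetizing SAT.

**Theorem 2.** *Deciding $Z(\mathbb Z)\neq\emptyset$ is $\Sigma_2^p$-hard, even for quadratic systems with finitely many complex roots, all of them rational. Hence this problem has no $\mathsf{AM}$ protocol unless the polynomial hierarchy collapses.*

### 1.2 The prefix ∃∀∃

Matiyasevich and Robinson [MR] represented every recursively enumerable (r.e.) set by a polynomial inequality preceded by three quantifiers, $\exists\exists\forall$. It follows that the prefix $\exists\exists\forall\exists$ is undecidable for equations over $\mathbb N$. Jones [Jo] proved that $\forall\exists$ is decidable. See [Su] for further history.

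The prefix $\exists\forall\exists$ was left open. Rojas decided it for generic $f$ [R00], then in $\mathsf{PSPACE}$ [R98], and then, for generic dense input over $\mathbb N$ or $\mathbb Z$, in $\mathsf{coNP}$ [R01]. I know of no previous resolution of the unrestricted problem.

**Theorem 3.** *For every r.e. set $S\subseteq\mathbb N$ there is $P\in\mathbb Z[a,v,x]$ such that, for all $a\in\mathbb N$,*
$$a\in S\iff\exists v\in\mathbb N\ \forall x\in\mathbb N\quad P(a,v,x)>0 .$$

This lowers the three quantifiers of [MR] to two. Two is optimal, since a polynomial inequality with one quantifier defines a decidable set.

**Corollary.** *Over $\mathbb N$, the prefixes $\exists\forall\exists$ and $\forall\exists\exists$ are undecidable for polynomial equations. This holds even for irreducible nonsingular surfaces of bounded degree.*

*Proof.* Take $S$ undecidable. Then $a\in S$ if and only if $\exists v\,\forall x\,\exists y\;[y=P(a,v,x)]$. Also, $a\notin S$ if and only if $\forall v\,\exists x\,\exists y\;[y=1-P(a,v,x)]$. Both surfaces are graphs of polynomials. ∎

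Thus "non-ruled" cannot be deleted from Rojas's theorem, whatever resources are allowed.

Jones conjectured that the decidability of $\exists\forall\exists$ over $\mathbb N$ is equivalent to that of $\exists\exists$. Baker conjectured that $\exists\exists$ is decidable. (See [Jo], as reported in [R98, R01].) The corollary shows that these conjectures cannot both hold. Over $\mathbb Z$, however, the analogue of Jones's conjecture is true, by a reduction of the kind requested in [R01].

**Theorem 4.** *With all quantifiers ranging over $\mathbb Z$, deciding $\exists v\,\forall x\,\exists y\;f(v,x,y)=0$ for arbitrary $f$ is many-one equivalent to deciding $\exists s\,\exists t\;H(s,t)=0$ for arbitrary $H$.*

Whether the rational root problem lies in the polynomial hierarchy remains open. No proof below depends on GRH or on the 2026 preprints.

## 2. Proof of Theorem 1

Iterated addition, iterated multiplication and division with remainder of integers are in $\mathsf{TC}^0$ [HAB]. The class is closed under composition and under running polynomially many computations in parallel. By counting, it can filter a list and remove repetitions.

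Iterated sums and products of Laurent polynomials are also in $\mathsf{TC}^0$, provided all exponents lie in a box with polynomially many lattice points. To see this, clear denominators, substitute suitable powers of a large power of $2$ for the variables, compute with integers, and read off the signed digits.

### 2.1 Rational roots in unbounded degree

The next lemma is the new arithmetic step. Finding rational roots by $p$-adic lifting is classical [Lo]. We replace the sequential lifting by one quotient of power series coefficients, a $p$-adic form of Bernoulli's method.

**Lemma 2.1.** *The rational roots of a nonzero dense polynomial $h\in\mathbb Z[T]$, of arbitrary degree, can be listed in $\mathsf{TC}^0$.*

*Proof.* Constants are trivial. If $h$ has degree $e\ge1$ and leading coefficient $\ell$, then $\ell^{e-1}h(T/\ell)$ is monic with integer coefficients. So it suffices to find the integer roots of a monic $h$. Let $H$ be one plus the largest absolute value of a coefficient. All roots have absolute value at most $H$. Choose the least $N$ with $2^N>2H$.

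Let $z$ be an integer root of multiplicity $j+1$. Then $h^{(j)}(z)=0$, while $h^{(j+1)}(z)$ is a nonzero integer of polynomially bounded bit length. Hence some prime $p$ of polynomially bounded *magnitude* does not divide $h^{(j+1)}(z)$. Let $r\in\{0,\dots,p-1\}$ be congruent to $z$ modulo $p$, and put
$$\rho=z-r,\qquad G(T)=h^{(j)}(r+T)=(T-\rho)U(T).$$
Here $U\in\mathbb Z[T]$ and $p\mid\rho$. Moreover $U(0)\equiv U(\rho)=h^{(j+1)}(z)\not\equiv0\pmod p$.

Suppose $\rho\ne0$. Write $1/G=\sum c_kT^k$ and $1/U=\sum u_kT^k$. The $u_k$ are $p$-integral and $u_0$ is a $p$-adic unit. Expanding $1/(T-\rho)$ gives
$$c_k=-\rho^{-k-1}S_k,\qquad S_k=\sum_{i=0}^ku_i\rho^i .$$
Each $S_k$ is a $p$-adic unit. Therefore
$$\frac{c_{N-1}}{c_N}=\rho\Bigl(1-\frac{u_N\rho^N}{S_N}\Bigr)\equiv\rho\pmod{p^N}.$$
So $z$ is the residue of least absolute value of $r+c_{N-1}/c_N$ modulo $p^N$.

This residue can be computed in $\mathsf{TC}^0$ from $(h,j,p,r)$. First,
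$$\frac1G\equiv\frac1{G(0)}\sum_{i=0}^N\Bigl(1-\frac G{G(0)}\Bigr)^i\pmod{T^{N+1}}.$$
Next, to reduce a $p$-integral fraction $A/B$ modulo $p^N$, cancel the largest power of $p$ dividing $B$, trying all exponents in parallel. Find $B'<p$ with $BB'\equiv1\pmod p$ by exhaustive search. Then $B'\sum_{i<N}(1-BB')^i$ is an inverse of $B$ modulo $p^N$.

Run this procedure on all the polynomially many triples $(j,p,r)$, discarding runs in which a step is undefined. Also include every $r$ as a candidate, to cover $\rho=0$. Keep the candidates at which $h$ vanishes and remove repetitions. ∎

### 2.2 Eliminants for isolated real points

We use a classical trace formula [AK, CDS]. Suppose $G_i=x_i^D+q_i$ with $q_i\in\mathbb C[x_1,\dots,x_n]$ and $\deg q_i<D$, for $1\le i\le n$. This system has $D^n$ zeros $\xi$, counted with multiplicity. If $J=\det(\partial G_i/\partial x_j)$, then for every polynomial $\varphi$,
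$$\sum_\xi\varphi(\xi)=[x_1^{-1}\cdots x_n^{-1}]\ \ \varphi J\prod_{i=1}^n\sum_{r_i\ge0}(-q_i)^{r_i}x_i^{-D(r_i+1)}.\tag{1}$$
The brackets denote extraction of a coefficient.

Constant-depth elimination is due to [AGS], and [Me] applies (1) to perturbed critical equations. We include a proof of the version we need.

Suppose the $f_i$ are dense, with degrees at most $d$ and coefficient lengths at most $\tau$, where $d,\tau\ge1$. Put $D=2d$ and $\Delta=D^n$. Pad the input to length at least $m\tau D^{n^2}$.

**Lemma 2.2.** *From the padded input one can compute in $\mathsf{TC}^0$ nonzero $h_1,\dots,h_n\in\mathbb Z[T]$, of degree at most $\Delta$, such that $h_j(\zeta_j)=0$ for every isolated point $\zeta$ of $Z(\mathbb R)$.*

*Proof.* Put $g=\sum f_i^2$ and $G_i=x_i^D+s\,\partial g/\partial x_i$, where $s$ is a parameter. Apply (1) to $\varphi=x_j^k$, for $1\le k\le\Delta$.

Since $\deg_xJ\le n(D-1)$, the term indexed by $(r_1,\dots,r_n)$ has total degree at most $k-n-\sum r_i$ in $x$. It can contribute only if $\sum r_i\le k$. We may therefore truncate each series at $r_i=\Delta$. In particular, the power sum $p_{jk}(s)=\sum_\xi\xi_j^k$ is a polynomial in $\mathbb Z[s]$.

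The truncated expression has $n+1$ variables and exponents of size $O(nD\Delta)$. Its exponent box therefore has $D^{O(n^2)}$ points. The determinant $J$ is a sum of $n!\le D^{n^2}$ products. Coefficient lengths are polynomial in the padded length, because the sum of the absolute values of the coefficients is submultiplicative. Thus all $p_{jk}$ can be computed in $\mathsf{TC}^0$.

The identity
$$\prod_\xi(1-\xi_jX)\equiv\sum_{i=0}^{\Delta}\frac1{i!}\Bigl(-\sum_{k=1}^{\Delta}\frac{p_{jk}(s)}kX^k\Bigr)^i\pmod{X^{\Delta+1}}$$
now computes $\chi_j(s,T)=\prod_\xi(T-\xi_j)\in\mathbb Q[s,T]$ in $\mathsf{TC}^0$. Let $h_j(T)$ be its leading coefficient as a polynomial in $s$, with denominators cleared. It is nonzero because $\chi_j$ is monic in $T$.

Let $\zeta$ be isolated in $Z(\mathbb R)$. Choose a closed ball centred at $\zeta$ in which $g$ has no other zero. As $s\to+\infty$, the functions
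$$g+\frac1{s(D+1)}\sum_ix_i^{D+1}$$
converge uniformly to $g$ on this ball. Their minimizers $\xi(s)$ on the ball therefore tend to $\zeta$. For large $s$ they are interior critical points, so they satisfy all the equations $G_i=0$. Hence $\chi_j(s,\xi_j(s))=0$. Divide by $s^{\deg_s\chi_j}$ and let $s\to\infty$ to obtain $h_j(\zeta_j)=0$. ∎

### 2.3 Conclusion

List the rational roots of each $h_j$ by Lemma 2.1. They give at most $\Delta^n=D^{n^2}$ tuples. Evaluate $F$ exactly at all of them in parallel and keep the zeros. Integer division identifies the integral tuples and writes them as integers.

This is a $\mathsf{TC}^0$ computation on the padded input. For fixed $n$ and dense input the padding is polynomial, which proves the last assertion of Theorem 1.

For a general input of length $L$, first write the polynomials as circuits, using repeated squaring. Introduce one variable and one equation of degree at most two for each gate. Projection to the original variables is a homeomorphism on real zeros, and a bijection on rational zeros and on integer zeros.

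We now have $d=2$ and $n,m,\tau\le L^{O(1)}$. The padded input has length $2^{L^{O(1)}}$, and each of its bits is computable in time $L^{O(1)}$. The gates of our threshold circuit have names of length $L^{O(1)}$, and its wiring is decidable in polynomial time. Each layer can thus be evaluated in $\mathsf{PP}$ with an oracle for the preceding layers, as in [ABKM]. The depth is constant, so the output is computed in $\mathsf{CH}$. ∎

## 3. Proof of Theorem 2

We adapt Plaisted's cyclotomic encoding of satisfiability [Pl]. The following problem is $\Sigma_2^p$-complete: given a 3-CNF formula $\phi(s,w)$, is there $s\in\{0,1\}^k$ such that no $w\in\{0,1\}^r$ satisfies $\phi(s,w)$? We may assume that $r\ge1$ and that no clause repeats a variable.

Let $p_1,\dots,p_r$ be the first $r$ odd primes and $M$ their product. Write $p_I=\prod_{i\in I}p_i$. With $\Phi_e$ the $e$-th cyclotomic polynomial, put
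$$A_w=\Phi_{e(w)}(M),\qquad e(w)=\prod_ip_i^{w_i}.$$
Then $A_w\ge M-1\ge2$ and $\prod_wA_w=M^M-1$.

The $A_w$ are pairwise coprime. A prime $q$ dividing two of them would make $M$ a double root of $X^M-1$ modulo $q$. This is impossible, since $q\mid M^M-1$ implies $q\nmid M$.

For a clause $C$, let $I$ and $J$ index its positive and negative $w$-literals. Let $B_C$ be the product of the $A_w$ over the assignments $w$ that falsify all these literals. The product of the $A_w$ over all $w$ vanishing on $I$ is $M^{M/p_I}-1$. Inclusion–exclusion therefore gives
$$B_C=\prod_{K\subseteq J}\bigl(M^{M/p_{I\cup K}}-1\bigr)^{(-1)^{|K|}}.$$
There are at most eight factors. So $B_C=N_C/D_C$, where $N_C$ and $D_C$ are positive integers given by polynomial-size circuits.

Let $t_C(s)$ be the product of factors $s_i$ or $1-s_i$ that indicates that all $s$-literals of $C$ are false. Consider the system
$$s_i^2=s_i,\qquad D_C\,y_C=N_C,\qquad(M^M-1)z=\prod_C\bigl(1+t_C(s)(y_C-1)\bigr).$$
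It has exactly one complex solution for each $s\in\{0,1\}^k$. In that solution $y_C=B_C\in\mathbb Z$ and
$$z=\prod_wA_w^{\,\mu(s,w)-1},$$
where $\mu(s,w)$ is the number of clauses false at $(s,w)$. By coprimality, $z\in\mathbb Z$ if and only if every $w$ falsifies some clause.

Introducing gate variables as in §2.3 makes the system quadratic. The last assertion of the theorem follows from $\mathsf{AM}\subseteq\Pi_2^p$. ∎

## 4. Proof of Theorem 3

Write $\|\theta\|$ for the distance from $\theta$ to the nearest integer. By the Davis–Putnam–Robinson–Matiyasevich theorem [Ma], there is $R\in\mathbb Z[a,z_1,\dots,z_n]$ such that
$$a\in S\iff\exists z\in\mathbb Z^n\quad R(a,z)=0 .$$
After adding a variable, we may assume that $z_n$ does not occur in $R$. Let $\lambda\ge1$ bound the total degree of $R$.

Step 1 stores a solution in two integers: a base $b$, and a number $c$ whose digits are the $z_i$. This coding comes from [MR], as does the product of shifted quadratics in Step 3. The new idea is Step 2. It stores both integers in $v=b^N+c$ and recovers the digit tests from fractional powers of $v$. A norm then removes the fractional powers.

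### Step 1. Digit tests

Put $e_i=(\lambda+1)^{i-1}$ and $\nu=\lambda e_n$. For multi-indices $\mu$ with $|\mu|\le\lambda$, the numbers $\langle\mu\rangle=\sum\mu_ie_i$ are distinct and at most $\nu$. We have
$$\Bigl(1+\sum_iz_iB^{e_i}\Bigr)^\lambda=\sum_{|\mu|\le\lambda}C_\mu z^\mu B^{\langle\mu\rangle},$$
where each multinomial coefficient $C_\mu$ divides $\lambda!$. Write $R=\sum r_\mu(a)z^\mu$ and set
$$V(a,B)=\sum_\mu\frac{\lambda!}{C_\mu}\,r_\mu(a)B^{\nu-\langle\mu\rangle}.$$
Then
$$V(a,B)\Bigl(1+\sum_iz_iB^{e_i}\Bigr)^\lambda=\sum_{k=0}^{2\nu}T_k(a,z)B^k,\tag{2}$$
where the $T_k$ are integer polynomials of degree at most $2\lambda$, and $T_\nu=\lambda!\,R$.

Put $K=2\lambda+2$, $w_i=K(e_i-1)$ and $w=w_n$. Note that $w_1=0$. Define $\Lambda_j\in\mathbb Z[a,c,b,b^{-1}]$ and positive integers $m_j$ by
$$\Lambda_j=c\,b^{-w_{j+1}},\qquad m_j=w_{j+1}-w_j-1\qquad(1\le j<n),$$
$$\Lambda_n=V(a,b^K)(1+b^Kc)^\lambda\,b^{-K(\nu+1)},\qquad m_n=K+1 .$$

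**Lemma 4.1.**

1. *If $a\in S$, there are integers $c(b)\sim b^w$ such that $\|\Lambda_j\|=o(b^{-m_j})$ at $c=c(b)$, for $1\le j\le n$, as the integer $b$ tends to infinity.*
2. *For every $C>0$ there is $b_0$ with the following property. If integers $a,b,c$ satisfy $b\ge b_0$, $1\le a\le b$, $|c|\le Cb^{w+1}$, and $\|\Lambda_j\|\le Cb^{-m_j}$ for $1\le j\le n$, then $a\in S$.*

*Proof.* Suppose that $1\le a\le b$ and
$$c=\sum_{i=1}^nz_ib^{w_i}\quad\text{with integers }z_i=O(b).\tag{3}$$
Put $B=b^K$ in (2) and divide by $B^{\nu+1}$. The terms with $k>\nu$ are integers. Those with $k<\nu$ contribute $O(b^{2\lambda-2K})$. Hence
$$\Lambda_n\equiv\lambda!\,R(a,z)\,b^{-K}+O(b^{-K-2})\pmod1.\tag{4}$$
The first term on the right is $O(b^{-2})$.

For part 1, fix a zero $z$ of $R(a,\cdot)$ with $z_n=1$, and define $c(b)$ by (3). For $j<n$,
$$\Lambda_j\equiv\sum_{i\le j}z_ib^{w_i-w_{j+1}}\pmod 1,$$
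and this sum is $O_z(b^{-m_j-1})$. For $j=n$, use (4).

For part 2, put $r_0=0$ and $r_n=c$. For $1\le j<n$, let $r_j$ be a residue of $c$ modulo $b^{w_{j+1}}$ of least absolute value. The hypotheses give $|r_j|\le Cb^{w_j+1}$ for $1\le j\le n$. The numbers
$$z_j=(r_j-r_{j-1})/b^{w_j}$$
are therefore integers with $|z_j|\le2Cb$, and they satisfy (3).

If $R(a,z)\ne0$, then (4) gives $\|\Lambda_n\|\ge\frac12b^{-K}$ once $b$ is large in terms of $R$ and $C$. For large $b$ this contradicts $\|\Lambda_n\|\le Cb^{-K-1}$. So $R(a,z)=0$. ∎

### Step 2. Replacing $(b,c)$ by one integer

Each $\Lambda_j$ is an integer combination of monomials $a^hc^ib^{-l}$ with $0\le h,i\le\lambda$ and $l\le l_0:=K(\nu+1)$. Let $m=\max(m_1,\dots,m_n)$. Fix an odd prime
$$N>l_0+m+\lambda+(\lambda+1)(w+1).$$
For $0\le i\le\lambda$ and $1\le l\le l_0$, the rational number
$$\beta_{il}=\binom{i-l/N}{i}=\frac1{i!}\prod_{r=1}^i\Bigl(r-\frac lN\Bigr)$$
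is nonzero. Let $\kappa\in\mathbb N$ be a common denominator of the finitely many numbers $\beta_{il}^{-1}\binom{i-l/N}{k}$ with $0\le k<i$.

Define $\alpha_j\in\mathbb Q[a,u,u^{-1}]$ from $\Lambda_j$ as follows. Delete the monomials with $l\le0$, and replace each remaining monomial by the rule
$$a^hc^ib^{-l}\ \longmapsto\ \beta_{il}^{-1}\,a^hu^{iN-l}.$$

**Lemma 4.2.** *Fix $C>0$. Let $a,b,c$ be integers with $\kappa\mid b$, $1\le a\le b$ and $|c|\le Cb^{w+1}$. Put $u=(b^N+c)^{1/N}$. For large $b$,*
$$\|\alpha_j(a,u)-\Lambda_j\|=O(b^{-m-1})\qquad(1\le j\le n).$$
*The threshold for $b$ and the implied constant depend only on $R$, $N$ and $C$.*

*Proof.* The deleted monomials take integer values. For the others, apply Taylor's formula to $(1+cb^{-N})^{i-l/N}$:
$$u^{iN-l}=\sum_{k=0}^i\binom{i-l/N}{k}c^kb^{(i-k)N-l}+O\bigl(|c|^{i+1}b^{-N-l}\bigr).$$
Multiply by $a^h/\beta_{il}$.

- A term with $k<i$ becomes an integer, because its exponent of $b$ is positive and $\kappa\mid b$.
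- The term with $k=i$ becomes exactly $a^hc^ib^{-l}$.
- The error becomes $O(b^{\lambda+(\lambda+1)(w+1)-N})$, which is $O(b^{-m-1})$.

Sum over the monomials of $\Lambda_j$, with their integer coefficients. ∎

One more test will force $v$ to have the form $b^N+c$. Put $\alpha_0=u/\kappa$ and $m_0=N-w-2\ge1$. For $a,v\in\mathbb N$, let $u=v^{1/N}>0$ and consider the condition
$$\|\alpha_j(a,u)\|<u^{-m_j}\qquad\text{for all }j=0,1,\dots,n.\tag{$*$}$$

**Lemma 4.3.**

1. *If $a\in S$, then $(*)$ holds for infinitely many $v$ that are not $N$-th powers.*
2. *There is $A\in\mathbb N$, independent of $a$ and $v$, such that $(*)$ and $u\ge Aa$ imply $a\in S$.*

*Proof.* For part 1, take $c(b)$ from Lemma 4.1 and put $v=b^N+c(b)$. Let $b\to\infty$ through multiples of $\kappa$. Since $c(b)\sim b^w$ and $w<N-1$, eventually $b^N<v<(b+1)^N$. Also
$$u-b=O(b^{w-N+1})=O(b^{-m_0-1}),$$
which gives $(*)$ for $j=0$. For $j\ge1$, Lemmas 4.1 and 4.2 give $\|\alpha_j\|=o(b^{-m_j})$. This suffices because $u\sim b$.

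For part 2, start with $A\ge2\kappa$. Let $b$ be a multiple of $\kappa$ nearest to $u$, and put $c=v-b^N\in\mathbb Z$. Then $a\le u/2\le b\le2u$. The test $j=0$ gives $|u-b|<\kappa u^{-m_0}$, so
$$|c|\le N(2u)^{N-1}\kappa u^{-m_0}=O(b^{w+1}).$$
Lemma 4.2 and the remaining tests give $\|\Lambda_j\|=O(b^{-m_j})$ for $1\le j\le n$. None of these constants depends on $a$, $v$ or $A$. Since $b\ge A/2$, Lemma 4.1(2) applies when $A$ is large enough. ∎

### Step 3. One polynomial inequality

For real $\gamma$ and $0<\varepsilon<1/2$, we have $\|\gamma\|<\varepsilon$ if and only if $[\gamma+\varepsilon,\gamma+1-\varepsilon]$ contains no integer. For $0\le j\le n$ put
$$\gamma_j=\alpha_j+(j+1)u^{N(\lambda+1)},\qquad I_j=[\gamma_j+u^{-m_j},\ \gamma_j+1-u^{-m_j}].$$
The added term is the integer $(j+1)v^{\lambda+1}$, so $\|\gamma_j\|=\|\alpha_j\|$.

Uniformly for $1\le a\le u$, we have $\alpha_j=O(u^{\lambda+\lambda N})=o(v^{\lambda+1})$, because $N>\lambda$. Enlarge $A$ so that $A>2$ and so that, whenever $u\ge Aa$, the intervals $I_j$ are pairwise disjoint and lie in $(0,\infty)$.

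Choose $q,E\in\mathbb N$ such that
$$W(a,u,x)=q\,u^E\prod_{j=0}^n(x-\gamma_j-u^{-m_j})(x-\gamma_j-1+u^{-m_j})$$
belongs to $\mathbb Z[a,u,x]$. For $u\ge Aa$, the real $x$ with $W\le0$ are exactly the points of $\bigcup_jI_j$. Therefore
$$(*)\iff\forall x\in\mathbb N\quad W(a,u,x)>0.\tag{5}$$

Now define
$$P_0(a,v,x)=\operatorname{Res}_U\bigl(U^N-v,\ W(a,U,x)\bigr)\in\mathbb Z[a,v,x].$$
Let $\omega=e^{2\pi i/N}$. Since $N$ is odd,
$$P_0(a,v,x)=W(a,u,x)\prod_{k=1}^{(N-1)/2}\bigl|W(a,\omega^ku,x)\bigr|^2$$
for $a,v,x\in\mathbb N$. So $P_0>0$ always implies $W>0$.

Conversely, suppose $v$ is not an $N$-th power. As $N$ is prime, $U^N-v$ is irreducible over $\mathbb Q$. The numbers $W(a,\omega^ku,x)$ are then conjugates of $W(a,u,x)$. If $W>0$, none of them vanishes, and so $P_0>0$.

Finally set
$$P(a,v,x)=P_0\bigl(a,\ v+(Aa)^N,\ x\bigr).$$
The shift guarantees $u\ge Aa$. If $\exists v\,\forall x\;P>0$, then (5) and Lemma 4.3(2) give $a\in S$. If $a\in S$, Lemma 4.3(1) supplies $v'>(Aa)^N$ that satisfies $(*)$ and is not an $N$-th power. Then $v=v'-(Aa)^N$ makes $P(a,v,x)>0$ for every $x\in\mathbb N$. ∎

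## 5. Proof of Theorem 4

Say that $g_1,\dots,g_k\in\mathbb Q[x]$ *cover* an integer $x$ if some $g_i(x)$ is an integer. The covering criterion below is classical [Jo, Sc, Tu]. What we need in addition is a denominator bound that does not depend on the coefficients.

For $d\ge1$, define $M_0=1$ and $M_{j+1}=\bigl((d^2M_j)!\bigr)^d$. Note that $M_j\mid M_{j+1}$. Put $M=M_d$.

**Lemma 5.1.** *Let $\varphi\in\mathbb Z[x,y]$ be nonzero, of total degree at most $d$. Then $\forall x\in\mathbb Z\,\exists y\in\mathbb Z\;\varphi(x,y)=0$ if and only if $\mathbb Z$ is covered by at most $d$ polynomials $g_i\in M^{-1}\mathbb Z[x]$, each of degree at most $d$ and satisfying $\varphi(x,g_i(x))=0$ identically.*

*Proof.* Sufficiency is clear. Assume the sentence is true. Each root $g\in\mathbb Q[x]$ of $\varphi$ gives a factor $y-g(x)$. So there are at most $d$ such roots, each of degree at most $d$.

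Suppose these roots fail to cover some integer. By periodicity, they miss a whole arithmetic progression. Consider the other irreducible factors of $\varphi$ over $\mathbb Q$.

- A factor not involving $y$ vanishes at finitely many $x$.
- A factor $B(x)y-A(x)$ with $B\nmid A$ has an integer root $y$ for only finitely many integers $x$. Indeed, $A/B$ is a rational polynomial plus a nonzero rational function tending to zero.
- By Hilbert's irreducibility theorem, infinitely many $x$ in the progression leave all factors of $y$-degree at least two irreducible and of the same degree. Those factors then have no rational root.

Some $x$ in the progression thus admits no integer $y$, a contradiction.

Choose a minimal subfamily $g_1,\dots,g_k$ of the roots that covers $\mathbb Z$. Suppose inductively that $0\le j<k$ and that $g_1,\dots,g_j\in M_j^{-1}\mathbb Z[x]$. By minimality these $j$ polynomials miss some integer $r$. They then miss all the $d^2+1$ integers $r+iM_j$ with $0\le i\le d^2$.

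One of the remaining polynomials, which we call $g_{j+1}$, must be integral at $d+1$ of these points. Their differences are at most $d^2M_j$ in absolute value. Lagrange interpolation gives $M_{j+1}g_{j+1}\in\mathbb Z[x]$, completing the induction. ∎

**Lemma 5.2.** *Given equations over $\mathbb Q$ for an algebraic set $X\subseteq\mathbb C^n$ of dimension at most one, one can compute $H\in\mathbb Z[s,t]$ that has an integer zero if and only if $X\cap\mathbb Z^n\neq\emptyset$.*

*Proof.* If $X$ is empty, take $H=1$. Otherwise, effective Noether normalization gives an integer linear form $s(z)$ such that every coordinate on $X$ is integral over $\mathbb Q[s]$. Clearing denominators gives $N\in\mathbb N$ and $Q_i\in\mathbb Z[s,Y]$, monic in $Y$, with
$$Q_i(s(z),Nz_i)=0\qquad(z\in X).$$
Thus, for $\sigma\in\mathbb Z$, the numbers $Nz_i$ are algebraic integers at every point of the fibre $X_\sigma=\{z\in X:s(z)=\sigma\}$.

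Choose an integer form $\Theta(z)$ of degree $n$ that has no nontrivial zero modulo any prime $p\mid N$. It is obtained from the norm forms of $\mathbb F_{p^n}/\mathbb F_p$ by the Chinese remainder theorem. For these primes and nonzero rational $z$, we have $v_p(\Theta(z))=n\min_iv_p(z_i)$. Hence
$$\text{for }z\in N^{-1}\mathbb Z^n:\qquad\Theta(z)\in\mathbb Z\iff z\in\mathbb Z^n.\tag{6}$$

Let $z,z'\in X_\sigma$ and put $\delta_i=N(z_i-z_i')$. These are algebraic integers of bounded degree. Cauchy's root bound for the $Q_i$ bounds all their conjugates by a fixed power of $2+\sigma^2$. A nonzero algebraic integer has norm at least one in absolute value. So we can compute $E\in\mathbb N$, independent of $\sigma$, such that $B=(2+\sigma^2)^E$ satisfies
$$|\Theta(z)-\Theta(z')|\le B,\qquad|\delta_i|\le B,\qquad\delta_i\ne0\Rightarrow|\delta_i|\ge B^{-1}.$$

Define the integer polynomials
$$L(z)=(n+1)\bigl(2+s(z)^2\bigr)^{2E},\qquad t(z)=\Theta(z)+\sum_{i=1}^nL(z)^iNz_i .$$
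On $X_\sigma$ we have $L=(n+1)B^2$. If $z\ne z'$ and $i$ is the largest index with $\delta_i\ne0$, then
$$|t(z)-t(z')|\ge L^i/B-nBL^{i-1}>0.$$
So $t$ is injective on $X_\sigma$ for every integer $\sigma$.

Suppose $z\in X$ and $s(z),t(z)\in\mathbb Z$. Every Galois conjugate of $z$ lies in $X$ and has the same values of $s$ and $t$. Hence $z$ is rational, and so $Nz\in\mathbb Z^n$. The definition of $t$ now gives $\Theta(z)\in\mathbb Z$, and (6) gives $z\in\mathbb Z^n$. Conversely, an integer point has integer values of $s$ and $t$.

The map $(s,t):X\to\mathbb C^2$ is finite, so its image is Zariski closed. Compute integer equations for the image by elimination, and let $H$ be the sum of their squares. ∎

**Proof of Theorem 4.** Adding an unused variable reduces $\exists\exists$ to $\exists\forall\exists$.

For the converse, let $f\in\mathbb Z[v,x,y]$ have degree at most $d$. View it as a polynomial in $x,y$ with coefficients in $\mathbb Z[v]$. If these coefficients have a common integer root, the sentence is true, and we output $H=0$. Otherwise divide $f$ by their greatest common divisor. This preserves the truth value of the sentence and ensures that $f(v_0,x,y)$ is a nonzero polynomial for every $v_0\in\mathbb C$.

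Call $(r_1,\dots,r_k)$ a *pattern* if:

- $1\le k\le d$;
- each $r_i$ is a polynomial of degree at most $d$ with coefficients in $\{0,1/M,\dots,(M-1)/M\}$;
- the $r_i$ cover $\mathbb Z$.

Covering can be checked on $0,\dots,M-1$, so the finitely many patterns can be listed.

For each pattern, let $X$ be the algebraic set of tuples $(v,G_1,\dots,G_k)$, where the $G_i$ are polynomials of degree at most $d$ given by their coefficients, such that
$$f\bigl(v,x,G_i(x)+r_i(x)\bigr)=0\quad\text{identically in }x\qquad(1\le i\le k).$$
For each complex $v$ there are at most $d$ choices for each $G_i$. Hence $\dim X\le1$.

By Lemma 5.1, the original sentence is true exactly when one of these sets $X$ has an integer point. Apply Lemma 5.2 to each of them and output the product of the resulting polynomials. ∎
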